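\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\MDIST}{\textsc{Matching Distance}\xspace}
\newcommand{\setcover}{\textsc{Set Cover}\xspace}
\newcommand{\DST}{\textsc{Directed Steiner Tree}\xspace}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PNP}{\mathsf{P}=\mathsf{NP}}

\title{Shortest Reconfiguration of Matchings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regard a matching as a set of tokens on the edges of a graph, and allow one
token at a time to move as long as the tokens form a matching. Bousquet,
Hatanaka, Ito, and M\"uhlenthaler proved that the number of moves needed to
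get from one matching to another is easy to compute if one of them is not
maximal, and is otherwise $\mathsf{NP}$-hard to approximate within a
sublogarithmic factor, even in bipartite graphs of maximum degree three. We
give a short proof of this theorem. All lower bounds on the number of moves
come from one counting lemma, and the reduction from \setcover uses only one
path per set and one cycle per item. The counting lemma is tight in bipartite
graphs. This also yields a short proof of their fixed-parameter algorithm,
with a better running time.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution of a combinatorial problem has to
be turned into another by small changes, each of which again gives a solution;
see~\cite{Nishimura} for a survey. Finding a \emph{shortest} transformation
can be hard even when it is easy to decide whether there is one. Matchings are
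a basic example. The purpose of this note is to give a simple proof of the
theorem that separates their easy instances from their hard ones.

\paragraph*{Reconfiguration of matchings.}
Place a token on each edge of a matching. A \emph{move} takes one token to
another edge, such that the result is a matching. It is a \emph{slide} if the
two edges share a vertex. A \emph{reconfiguration sequence} is a sequence of
matchings, each obtained from the previous one by a move, and its
\emph{length} is the number of moves. The \emph{distance} $\dist(M_s,M_t)$ is
the least length of such a sequence from $M_s$ to $M_t$, or $\infty$ if there
is none.
\begin{quote}
\MDIST\\
\textbf{Input:} A graph $G$ on $n$ vertices and matchings $M_s,M_t$ of $G$.\\
\textbf{Task:} Determine $\dist(M_s,M_t)$.
\end{quote}

\paragraph*{Related results.}
Ito et al.~\cite{Ito} showed how to decide in polynomial time whether the
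distance is finite. Bousquet, Hatanaka, Ito, and M\"uhlenthaler~\cite{BHIM}
proved Theorem~\ref{thm:main} below, and Gupta, Kumar, and Misra~\cite{GKM}
independently obtained $\mathsf{NP}$-hardness for a version of the problem.
For matchings that miss exactly one vertex, Aichholzer et al.~\cite{Aich}
proved $\mathsf{NP}$-hardness and Dorfer~\cite{Dorfer} proved
$\log$-$\mathsf{APX}$-hardness. Dorfer also reduces from \setcover, with
gadgets that he describes as similar to those of~\cite{BHIM}.

\paragraph*{Our results.}
We prove the main theorem of~\cite{BHIM}, including the refinements given
there. The only outside result we use for it is the inapproximability of
\setcover, on which the original proof also rests.

\begin{theorem}[\cite{BHIM}]\label{thm:main}
If $M_s$ or $M_t$ is not inclusion-wise maximal, then $\dist(M_s,M_t)$ can be
computed in polynomial time. If both are maximal, then it cannot be
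approximated in polynomial time within a factor $o(\log n)$, unless $\PNP$.
The latter holds in bipartite graphs of maximum degree three, both for maximum
matchings and for maximal matchings that are not maximum.
\end{theorem}

The proof in~\cite{BHIM} builds a $4$-cycle and a path for each item and two
paths for each set. It extracts a cover from a reconfiguration sequence by a
case analysis of alternating paths in the intermediate matchings. The lower
bounds for non-maximal and for non-maximum matchings are argued separately.

We simplify this in two ways. First, we ignore the order of the moves and
record only which edges are used. Each used edge outside $M_s\symdiff M_t$
costs one extra move, and the used edges must contain certain paths that
alternate with respect to the \emph{initial} matching
(Lemma~\ref{lem:count}). All three lower bounds can be read off from this.
Second, we represent an item by a single long cycle, which different sets
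enter at different vertices. The degree bound then needs no gadget of its own,
and an alternating path that enters such a cycle cannot leave it.

Several ingredients are taken from earlier work. From~\cite{BHIM} come the
criterion of Lemma~\ref{lem:direct}, the move in Lemma~\ref{lem:spare}, and
the ideas of paying for a set with a long path, of testing an item with a
cycle, and of adding a long augmenting path to get non-maximum matchings.
Lemma~\ref{lem:count} is a quantitative form of the reachability criterion
in~\cite[Lemma~1]{Ito}. For matchings that miss one vertex, the same use of
alternating paths appears in~\cite{Aich}, and related counts of moves appear
in~\cite{Aich,Dorfer}.

In bipartite graphs Lemma~\ref{lem:count} turns out to give the exact distance
(Theorem~\ref{thm:formula}). As a by-product we obtain the second theorem
of~\cite{BHIM}, where the running time is $2^d\cdot n^{O(1)}$.

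\begin{theorem}\label{thm:fpt}
In bipartite graphs, \MDIST is solvable in time $3^{d/4}\cdot n^{O(1)}$, where
$d=|M_s\symdiff M_t|$.
\end{theorem}

\paragraph*{Notation.}
The graph $G=(V,E)$ is simple, and we identify subgraphs with their edge sets.
We assume $|M_s|=|M_t|$, as otherwise the distance is infinite, and put
\[
  \Delta:=M_s\symdiff M_t,\qquad k:=|M_t\setminus M_s|=|\Delta|/2 .
\]
The \emph{paths} and \emph{cycles of} a symmetric difference of two matchings
are its components. A path is \emph{odd} or \emph{even} according to its
number of edges, which may be zero. A vertex is \emph{$M$-free} if the
matching $M$ does not cover it. An \emph{alternating path} always starts at an
$M_s$-free vertex, and its edges lie alternately outside and inside $M_s$. It
is \emph{augmenting} if it ends at another $M_s$-free vertex. We use the
following standard fact.

\begin{fact}\label{fact:free}
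Let $M$ be a matching with $|M|=|M_s|$, and let $w$ be $M$-free. Then
$M_s\symdiff M$ contains an augmenting path or an even alternating path that
ends at $w$.
\end{fact}
\begin{proof}
If $M_s\symdiff M$ has an odd path, then by $|M|=|M_s|$ it has one with both
end edges in $M$, and this path is augmenting. Otherwise, $w$ is either
$M_s$-free itself or the end of an even path whose other end is $M_s$-free.
\end{proof}

Section~\ref{sec:hard} contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:fpt} is needed only for Theorem~\ref{thm:fpt}.

\section{Hardness of \MDIST}\label{sec:hard}

Call $F\subseteq E\setminus\Delta$ a \emph{detour set} if $\Delta\cup F$
contains an augmenting path, or contains for every cycle $C$ of $\Delta$ an
alternating path that ends on $C$.

\begin{lemma}\label{lem:count}
If there is a reconfiguration sequence of length $\ell$ from $M_s$ to $M_t$,
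then there is a detour set $F$ with $k+|F|\le\ell$.
\end{lemma}
\begin{proof}
Let $F$ consist of the edges outside $\Delta$ that gain or lose a token during
the sequence. Each of them ends in the state in which it started, so it gains
a token at least once. So do the $k$ edges of $M_t\setminus M_s$. Hence
$\ell\ge k+|F|$.

Let $C$ be a cycle of $\Delta$. Some move takes a token off an edge of $C$,
and the resulting matching $M$ leaves an end $w$ of that edge free. As
$M_s\symdiff M\subseteq\Delta\cup F$, Fact~\ref{fact:free} gives in
$\Delta\cup F$ an augmenting path or an alternating path that ends at $w$.
\end{proof}

The next two lemmas settle the positive part of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:direct}
We have $\dist(M_s,M_t)=k$ if and only if $\Delta$ has an odd path or has no
cycle.
\end{lemma}
\begin{proof}
If the distance is $k$, then $\emptyset$ is a detour set by
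Lemma~\ref{lem:count}. An augmenting path inside $\Delta$ is an odd path of
$\Delta$, and no alternating path inside $\Delta$ reaches a cycle of $\Delta$.
So the condition holds.

For the converse we use induction on $k$, the case $k=0$ being trivial. For
$k\ge1$ the condition implies that $\Delta$ has a path. Since $|M_s|=|M_t|$,
some path has an end edge $f\in M_t$, and $f$ meets at most one edge of $M_s$.
Move to $f$ the token on that edge, if it exists; failing that, a token from a
cycle of $\Delta$; failing that, any token on $M_s\setminus M_t$. This lowers
$k$ by one and preserves the condition: the first kind of move shortens a path
by two edges, the second creates an odd path, and the third occurs only when
there is no cycle.
\end{proof}

\begin{lemma}\label{lem:spare}
Suppose that both ends of an edge $e$ are $M_s$-free. Then
$\dist(M_s,M_t)\le k+1$, and $\dist(M_s,M_t)=k$ if $e\in M_t$.
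\end{lemma}
\begin{proof}
If $e\in M_t$, then $e$ is an odd path of $\Delta$. By Lemma~\ref{lem:direct}
we may thus assume that $e\notin M_t$ and that $\Delta$ has a cycle $C$. Move
a token from $C$ to $e$, obtaining $M$. Then $|M_t\setminus M|=k$, and the
rest of $C$ is an odd path of $M\symdiff M_t$. Now apply
Lemma~\ref{lem:direct} to $M$ and $M_t$.
\end{proof}

So if one of the matchings, say $M_s$, is not maximal, then the distance is
$k$ or $k+1$, and a look at the components of $\Delta$ tells which. We turn to
the hardness part.

\begin{theorem}\label{thm:hard}
Unless $\PNP$, the distance of two maximum matchings in a bipartite graph of
maximum degree three cannot be approximated in polynomial time within a factor
$o(\log n)$.
\end{theorem}

An instance of \setcover consists of sets $S_1,\dots,S_m$ whose union is the
set of \emph{items} $\{1,\dots,q\}$. We may assume $q\ge1$ and $m\ge2$. Let
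$\tau$ be the least number of these sets that cover all items.

\begin{theorem}[\cite{RS,DS}]\label{thm:sc}
Unless $\PNP$, the number $\tau$ cannot be approximated in polynomial time
within a factor $o(\log(q+m))$.
\end{theorem}

\subsection{The Construction}\label{sec:construction}

Let $L:=q(m+3)$. The graph $G$, shown in Figure~\ref{fig:construction},
consists of
\begin{itemize}
\item a path $P_j=p_j^0\,p_j^1\cdots p_j^{2(L+q)}$ for each set $S_j$,
\item a cycle $C_i=c_i^1\,c_i^2\cdots c_i^{2m}\,c_i^1$ for each item $i$, and
\item an edge $p_j^{2(L+i)}c_i^{2j}$, called a \emph{link}, whenever
  $i\in S_j$.
\end{itemize}
On $P_j$, both $M_s$ and $M_t$ are the matching that misses only $p_j^0$. On
$C_i$, they are the two different perfect matchings. Thus $\Delta$ is the
union of the cycles $C_i$.

No vertex lies on two links, so all degrees are at most three. Call a vertex
even or odd according to its superscript. The graph is bipartite, with the odd
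path vertices and the even cycle vertices forming one side. Both matchings
cover this side, so they are maximum.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1.8pt},
                    tok/.style={line width=2.2pt}]
\foreach \j/\y/\z in {1/1.5/1.95,2/-1.5/-1.95}{
  \foreach \name/\x in {a/0,b/1,c/2,d/4,e/5.1,f/6.2,g/7.3,h/8.4}
    {\node[v] (\name\j) at (\x,\y) {};}
  \node at (0,\z) {$p_{\j}^{0}$};      \node at (4,\z) {$p_{\j}^{2L}$};
  \node at (6.2,\z) {$p_{\j}^{2L+2}$}; \node at (8.4,\z) {$p_{\j}^{2L+4}$};
  \draw (a\j)--(b\j) (d\j)--(e\j) (f\j)--(g\j);
  \draw[dotted,thick] (c\j)--(d\j);
  \draw[tok] (b\j)--(c\j) (e\j)--(f\j) (g\j)--(h\j);
}
\foreach \i/\x in {1/6.2,2/8.4}{
  \node at (\x,0) {$C_{\i}$};
  \node[v] (W\i) at (\x-0.7,0) {}; \node[v] (N\i) at (\x,0.7) {};
  \node[v] (E\i) at (\x+0.7,0) {}; \node[v] (S\i) at (\x,-0.7) {};
  \draw[tok] (W\i)--(N\i) (E\i)--(S\i);
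  \draw (N\i)--(E\i) (S\i)--(W\i);
}
\draw[dashed] (f1)--(N1) (h1)--(N2) (h2)--(S2);
\end{tikzpicture}
\caption{The graph for $S_1=\{1,2\}$ and $S_2=\{2\}$. Edges of $M_s$ are bold
and links are dashed.}
\label{fig:construction}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:hard}}

We need one standard maneuver. Let $C=v_1w_1\cdots v_rw_rv_1$ be a cycle of
$\Delta$ whose tokens are on the edges $v_hw_h\in M_s$, and let $u$ be a
currently free neighbor of $v_1$. Slide $v_1w_1$ to $uv_1$, then $v_hw_h$ to
$w_{h-1}v_h$ for $h=2,\dots,r$, and finally $uv_1$ to $w_rv_1$. These $r+1$
slides replace $C\cap M_s$ by $C\cap M_t$ and change nothing else.
Following~\cite{Aich}, we say that they \emph{switch} $C$ from $u$.

\begin{lemma}\label{lem:ub}
$\dist(M_s,M_t)\le 3L\tau$.
\end{lemma}
\begin{proof}
Treat the sets $S_j$ of a smallest cover one after another. Slide the $L+q$
tokens of $P_j$ towards $p_j^0$, so that $p_j^2,p_j^4,\dots$ become free in
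turn, and then slide them back. While $p_j^{2(L+i)}$ is free, switch $C_i$
from it if $i\in S_j$ and $C_i$ has not been switched yet. This reaches $M_t$
after $2(L+q)\tau+q(m+1)\le3L\tau$ slides.
\end{proof}

\begin{lemma}\label{lem:lb}
Every detour set has at least $2L\tau$ edges.
\end{lemma}
\begin{proof}
An alternating path starts at some $p_j^0$ and follows $P_j$ until it stops or
takes a link to a cycle $C_i$ with $i\in S_j$. It cannot leave $C_i$ again:
only even vertices of $C_i$ have links, and the path arrives at them by edges
outside $M_s$, so it has to continue along $M_s$. Hence there is no augmenting
path, and a detour set contains, for every item $i$, the first $2L$ edges of
some $P_j$ with $i\in S_j$. These sets $S_j$ form a cover, so there are at
least $\tau$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:count}, \ref{lem:ub}, and~\ref{lem:lb} give
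\begin{equation}\label{eq:sandwich}
  2L\tau\le\dist(M_s,M_t)\le3L\tau .
\end{equation}
Dividing a $\rho$-approximation of the distance by $2L$ therefore gives a
$\frac32\rho$-approximation of $\tau$. The graph is built in polynomial time
and $\log n=\Theta(\log(q+m))$, so Theorem~\ref{thm:sc} applies.
\end{proof}

The following corollary completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}
Theorem~\ref{thm:hard} also holds for maximal matchings that are not maximum.
\end{corollary}
\begin{proof}
Add to $G$ a disjoint path $R$ with $2Lm+1$ edges, and add its second,
fourth, \dots\ edges to both matchings. They are now maximal but not maximum.
The only augmenting path is $R$, and a detour set containing $R$ has more than
$2L\tau$ edges. Any other detour set is bounded as in Lemma~\ref{lem:lb}.
So~\eqref{eq:sandwich} still holds.
\end{proof}

\begin{remark}
Lemma~\ref{lem:ub} uses only slides, so both hardness results remain true if
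only slides are allowed.
\end{remark}

\begin{remark}
Theorem~\ref{thm:hard} holds even for matchings that miss just one vertex, the
setting of~\cite{Dorfer}. Add a path $p_0^0\cdots p_0^{2m}$, match all of it
but $p_0^0$ in both matchings, and identify $p_j^0$ with $p_0^{2j}$ for
$j=1,\dots,m$. The graph stays bipartite of maximum degree three, and the
lower bound is unaffected. Sliding the $m$ new tokens forth and back frees
each $p_j^0$ in turn and adds $2m\le2L\tau$ moves to the upper bound.
\end{remark}

\section{Distance of Matchings in Bipartite Graphs is FPT}\label{sec:fpt}

From now on $G$ is an arbitrary bipartite graph. Then the bound of
Lemma~\ref{lem:count} is attained.

\begin{theorem}\label{thm:formula}
If $G$ is bipartite, then
\[
  \dist(M_s,M_t)=k+\min\{|F| : F\text{ is a detour set}\},
\]
where $\min\emptyset=\infty$.
\end{theorem}

As in~\cite{BHIM}, the algorithm solves a shortest path problem and an
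instance of \DST. With the formula, one digraph serves both purposes, and
neither the Edmonds--Gallai decomposition nor a guess of a side of the
bipartition for each cycle is needed. We use the following fact twice.

\begin{fact}\label{fact:parity}
If $H\subseteq E$ contains an even and an odd alternating path that end at the
same vertex, then $H$ contains an augmenting path.
\end{fact}
\begin{proof}
The two paths start on different sides $A$ and $B$ of $G$. Direct the edges of
$M_s$ from $B$ to $A$ and all other edges from $A$ to $B$. The path from $A$,
followed by the reverse of the path from $B$, is a directed walk between two
$M_s$-free vertices. It contains a directed path with the same ends, which is
augmenting.
\end{proof}

\subsection{Reduction to \DST}

The digraph $D$ has a root $z$, two copies $v^0,v^1$ of each $v\in V$, and a
terminal $t_C$ for each cycle $C$ of $\Delta$. An edge $uv\notin M_s$ gives
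the arcs $u^0v^1$ and $v^0u^1$, and an edge $uv\in M_s$ gives the arcs
$u^1v^0$ and $v^1u^0$. These arcs cost $0$ if $uv\in\Delta$ and $1$ otherwise.
In addition there are arcs of cost $0$ from $z$ to $x^0$ for each $M_s$-free
$x$, and from $v^1$ to $t_C$ for each vertex $v$ of $C$.

As $G$ is bipartite, no directed path visits both copies of a vertex. So the
directed paths from $z$ to $v^0$ (to $v^1$) correspond to the even (odd)
alternating paths that end at $v$. Let $\alpha$ be the least cost of a
directed path from $z$ to some $y^1$ with $y$ being $M_s$-free. Let $\beta$ be
the least cost of a directed tree that connects $z$ to all terminals.

\begin{lemma}\label{lem:dst}
The least size of a detour set is $\min\{\alpha,\beta\}$.
\end{lemma}
\begin{proof}
For such a path or tree, the edges that correspond to its arcs of cost $1$
form a detour set. Conversely, let $F$ be a detour set. If $\Delta\cup F$
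contains an augmenting path, then $\alpha\le|F|$. Otherwise, take for each
cycle $C$ an alternating path in $\Delta\cup F$ up to its first vertex on $C$.
This path is odd, so it gives a directed path from $z$ to $t_C$. By
Fact~\ref{fact:parity}, the union of these directed paths contains at most one
copy of each vertex, and thus at most one of the two arcs of each edge. Hence
$\beta\le|F|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Let $F$ be a detour set and $H:=\Delta\cup F$. By Lemma~\ref{lem:count} it
suffices to get from $M_s$ to $M_t$ in at most $k+|F|$ moves.

\medskip\noindent\emph{Case 1: $H$ contains an augmenting path $P$.}
Let its edges be $f_0,e_1,f_1,\dots,e_r,f_r$. Slide $e_h$ to $f_{h-1}$ for
$h=1,\dots,r$, obtaining a matching $M$. Then
\[
  r+|M_t\setminus M|
  =k+|\{h: e_h\in M_t\}|+|\{h<r: f_h\notin M_t\}|
  =k+|(P-f_r)\setminus\Delta| .
\]
Both ends of $f_r$ are $M$-free. By Lemma~\ref{lem:spare} we can finish in
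$|M_t\setminus M|$ moves, plus one if $f_r\notin\Delta$. The total is at most
$k+|P\setminus\Delta|\le k+|F|$.

\medskip\noindent\emph{Case 2: $H$ contains no augmenting path.}
Then all paths of $\Delta$ are even. Let $\sigma$ be the sequence that slides
the tokens of each of these paths onto its $M_t$-edges, starting at the
$M_s$-free end. We insert further moves into $\sigma$, all within $H$, and
maintain that
\begin{equation}\label{eq:once}
  \text{only edges of $F\cup(M_t\setminus M_s)$ gain a token, each at most
  once.}
\end{equation}
This bounds the length of $\sigma$ by $k+|F|$.

Call an edge of $M_s$ \emph{idle} if its token never moves in $\sigma$, and a
vertex \emph{visited} if it is free in some matching of $\sigma$. Suppose that
$H$ has edges $uv\notin M_s$ and $vw\in M_s$ such that $u$ is visited and $vw$
is idle. At a moment when $u$ is free, insert the following moves.
\begin{itemize}
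\item If $vw\in M_t$, and hence $vw\in F$, slide $vw$ to $uv$ and back.
\item Otherwise $vw$ lies on a cycle $C$ of $\Delta$ that $\sigma$ does not
  switch, and all edges of $C\cap M_s$ are idle. Switch $C$ from $u$.
\end{itemize}
The later moves of $\sigma$ remain valid, because the insertion moves only
tokens that were idle and restores the set of covered vertices. Each edge that
gains a token in the insertion has an end on an edge that was idle, so it
gained none in the old sequence. Thus~\eqref{eq:once} is preserved. Each
insertion reduces the number of idle edges, and we repeat while possible.

We claim that $\sigma$ now switches every cycle of $\Delta$, and so ends at
$M_t$. If it does not switch $C$, then $H$ contains an alternating path whose
last edge is an idle edge of $C$. Let $vw$ be the first idle edge on this
path, and let $uv$ be the edge before it. Then $u$ is visited. This is clear
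if the path starts at $u$. Otherwise the path enters $u$ by an edge
$xu\in M_s$ that is not idle, so $x$ or $u$ is visited. But $x$ is the end of
an odd alternating path in $H$, and so by Facts~\ref{fact:free}
and~\ref{fact:parity} it is not visited. Hence another insertion is possible,
a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:fpt}}

By Theorem~\ref{thm:formula} and Lemma~\ref{lem:dst}, the distance is
$k+\min\{\alpha,\beta\}$. A shortest path computation gives $\alpha$. For
$\beta$ we use the recurrence of Dreyfus and Wagner~\cite{DW}. Let
$\delta(a,b)$ be the least cost of a directed path from $a$ to $b$ in $D$, and
let $\beta(a,X)$ be the least cost of a directed tree that connects $a$ to a
set $X$ of terminals. Then $\beta(a,\emptyset)=0$ and
$\beta(a,\{t\})=\delta(a,t)$. For $|X|\ge2$, splitting an optimal tree at its
first branching vertex $b$ gives
\[
  \beta(a,X)=\min_{b\in V(D),\ \emptyset\ne Y\subsetneq X}
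  \bigl(\delta(a,b)+\beta(b,Y)+\beta(b,X\setminus Y)\bigr).
\]
With $c$ terminals this takes time $3^c\cdot n^{O(1)}$, and $c\le d/4$ because
every cycle of $\Delta$ has at least four edges. The proofs above are
constructive, so a shortest reconfiguration sequence is found within the same
time. \qed

\begin{thebibliography}{9}

\bibitem{Aich}
O.~Aichholzer, S.~Brenner, J.~Dorfer, H.~P. Hoang, D.~Perz, C.~Rieck, and
F.~Verciani.
Flipping odd matchings in geometric and combinatorial settings.
In \emph{Proc.\ GD 2025}. arXiv:2508.18457.

\bibitem{BHIM}
N.~Bousquet, T.~Hatanaka, T.~Ito, and M.~M\"uhlenthaler.
Shortest reconfiguration of matchings.
arXiv:1812.05419, 2018. Also in \emph{Proc.\ WG 2019}.

\bibitem{DS}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{Proc.\ STOC 2014}, pages 624--633.

\bibitem{Dorfer}
J.~Dorfer.
Higher hardness results for the reconfiguration of odd matchings.
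In \emph{Proc.\ STACS 2026}. arXiv:2602.09573.

\bibitem{DW}
S.~E. Dreyfus and R.~A. Wagner.
The Steiner problem in graphs.
\emph{Networks}, 1(3):195--207, 1971.

\bibitem{GKM}
M.~Gupta, H.~Kumar, and N.~Misra.
On the complexity of optimal matching reconfiguration.
In \emph{Proc.\ SOFSEM 2019}, LNCS 11376, pages 221--233.

\bibitem{Ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri,
R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
\emph{Theoretical Computer Science}, 412:1054--1065, 2011.

\bibitem{Nishimura}
N.~Nishimura.
Introduction to reconfiguration.
\emph{Algorithms}, 11(4):52, 2018.

\bibitem{RS}
R.~Raz and S.~Safra.
A sub-constant error-probability low-degree test, and a sub-constant
error-probability PCP characterization of NP.
In \emph{Proc.\ STOC 1997}, pages 475--484.

\end{thebibliography}
\end{document}
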